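\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\title{Beta Ensembles by Deflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the Dumitriu--Edelman theorem on the
tridiagonal $\beta$-Hermite and $\beta$-Laguerre matrices, for all
parameters, including the eigenvector law and the normalizing constants.
We subtract the smallest eigenvalue, split it off with plane reflections,
and use induction on the size. Every change of variables is either
one-dimensional or a passage to polar coordinates in the plane.

The inverse spectral theorem, the Vandermonde formula and the spectral
Jacobian, on which the usual proofs rest, come out as consequences.
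\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $\beta>0$ and $\Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i)$. Two
of the basic probability densities of random matrix theory are
\begin{align}
\text{HERMITE:}\qquad & c_H\,|\Delta(\lambda)|^\beta
   \prod_{i=1}^n e^{-\lambda_i^2/2}, && \lambda\in\R^n, \label{herm}\\
\text{LAGUERRE:}\qquad & c_L\,|\Delta(\lambda)|^\beta
   \prod_{i=1}^n \lambda_i^{\alpha-p}e^{-\lambda_i/2},
   && \lambda\in(0,\infty)^n. \label{lag}
\end{align}
Here $p=1+\frac\beta2(n-1)$, $\alpha>p-1$, and
\[
n!\,c_H=(2\pi)^{-n/2}\prod_{k=1}^n
  \frac{\Gamma(\frac\beta2)}{\Gamma(\frac{k\beta}2)},
\qquad
n!\,c_L=2^{-n\alpha}\prod_{k=1}^n
  \frac{\Gamma(\frac\beta2)}
       {\Gamma(\frac{k\beta}2)\,\Gamma(\alpha-\frac\beta2(n-k))}.
\]
Dumitriu and Edelman \cite{DE} proved that these are the densities of the
unordered eigenvalues of the two matrices in Table~\ref{models}. They also
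proved that the first row $q$ of the eigenvector matrix is independent of
the eigenvalues, and has the law of a normalized vector of independent
$\chi_\beta$ variables. (In the Laguerre case they write $m,a$ for our
$n,\alpha$.) Our aim is to prove all of this with fewer tools.

\begin{table}[ht]
\centering
\begin{tabular}{|l||l|}
\hline
& \\[-8pt]
\textbf{Hermite} &
$H_\beta\sim\dfrac1{\sqrt2}\begin{pmatrix}
N(0,2)&\chi_{(n-1)\beta}&&\\
\chi_{(n-1)\beta}&N(0,2)&\ddots&\\
&\ddots&\ddots&\chi_\beta\\
&&\chi_\beta&N(0,2)\end{pmatrix}$\\
& \\[-8pt]
\hline
& \\[-8pt]
\textbf{Laguerre} &
$L_\beta=B_\beta B_\beta^{\top},\quad
B_\beta\sim\begin{pmatrix}
\chi_{2\alpha}&&&\\
\chi_{(n-1)\beta}&\chi_{2\alpha-\beta}&&\\
&\ddots&\ddots&\\
&&\chi_\beta&\chi_{2\alpha-(n-1)\beta}\end{pmatrix}$\\
& \\[-8pt]
\hline
\end{tabular}
\caption{The models of \cite{DE}. The entries shown are independent, apart
from the symmetry of $H_\beta$.}
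\label{models}
\end{table}

\subsection{Background}

For $\beta=1$ the models go back to Trotter \cite{Tr} and Silverstein
\cite{Si}. For general $\beta$, most proofs pass from the entries of a
tridiagonal matrix $T$ to $(\lambda,q)$ in one step. This takes three
facts:
\begin{enumerate}
\item[(a)] the inverse spectral theorem, which says that
$T\mapsto(\lambda,q)$ is a bijection;
\item[(b)] a product formula for $\Delta(\lambda)$ in terms of $q$ and the
subdiagonal of $T$;
\item[(c)] the Jacobian of $T\mapsto(\lambda,q)$, a determinant of order
$2n-1$.
\end{enumerate}
The Laguerre case also needs the Jacobian of the Cholesky factorization.

These proofs differ mainly in how they obtain (c). Dumitriu and Edelman
extract it from the known eigenvalue and eigenvector law of the GOE;
Vir\'ag \cite{Vi} gives a concise account. Forrester and Rains \cite{FR06}
compute it from the moments of the spectral measure and a confluent
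Vandermonde determinant. Moments also underlie the work of Dette and Nagel
\cite{DN} and the elementary exposition of Gautier, Bardenet and Valko
\cite{GBV}. A symplectic derivation is credited to Deift in \cite{DE}, and
Cantero and Simon \cite{CS} give one by Poisson brackets.

A different proof, also due to Forrester and Rains \cite{FR05}, is an
induction that adds a row and a column at each step. This moves every
eigenvalue, so one needs the joint density of the zeros of a random
rational function, and then a Dixon--Anderson integral to remove the old
eigenvalues. For a recent review of this proof and the original one, see
\cite[Section 2]{Pa}.

\subsection{Our Results}

Our induction removes an \emph{eigenvalue} and leaves the others where they
are, so nothing has to be integrated out. It uses none of (a), (b), (c),
and no Gaussian ensemble or multiple integral is taken as known. To the
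Cholesky substitution, which the one-step proofs need anyway, we add only
a one-variable substitution (a corner entry is traded for the smallest
eigenvalue) and a lemma on $2\times2$ reflections. We never need to know
that $\Delta(\lambda)$ is a determinant: each step produces the factor
$\prod_{i>1}(\lambda_i-\lambda_1)^\beta$ and one of the $\chi_\beta$
variables behind $q$.

Several ingredients are borrowed. Lemma~\ref{reflect} is the classical
beta--gamma identity, in the matrix form given by Edelman and La~Croix
\cite[Lemma~1]{EL}. They iterate it to make a rectangular bidiagonal matrix
square, reproving a result of Dumitriu and Forrester \cite{DF}. This is the
closest precedent for our argument, although there the Laguerre density of
\cite{DE} is an input. Chasing an entry out of a bidiagonal matrix is
standard numerical linear algebra \cite{GVL}, and Rutishauser's algorithm
\cite{GH} builds a tridiagonal matrix from its spectral data by plane
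rotations. Subtracting the smallest eigenvalue is a familiar device for
integrating Wishart densities \cite{Ed}. What we have not found in the
literature is that the shift and the chase together close an induction
which proves the theorem.

Section~2 carries out the induction and treats the Hermite case. Section~3
treats the Laguerre case. Section~4 recovers (a)--(c) and lists two
questions.

\section{The $\beta$-Hermite (Gaussian) Ensembles}

\subsection{Motivation: Deflating a $3\times3$ Matrix}

Take a $3\times3$ symmetric tridiagonal matrix $T$ with smallest eigenvalue
$t$. Then $T-tI$ has a bidiagonal Cholesky factor with only two columns.
Put a multiple of $e_1$ in front of these columns, to keep track of $q$.
Suppose that the five entries are independent, with the laws shown on the
left. Reflect the last row against the second, and then against the first:
\[
\left(\begin{array}{c|cc}
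\chi_{3\beta}&\chi_{2\beta}&0\\ 0&\chi_{2\beta}&\chi_\beta\\ 0&0&\chi_\beta
\end{array}\right)
\longrightarrow
\left(\begin{array}{c|cc}
\chi_{3\beta}&\chi_{2\beta}&0\\ 0&\chi_{\beta}&\chi_{2\beta}\\ 0&\chi_\beta&0
\end{array}\right)
\longrightarrow
\left(\begin{array}{c|cc}
\chi_{2\beta}&\chi_{3\beta}&0\\ 0&\chi_{\beta}&\chi_{2\beta}\\ \chi_\beta&0&0
\end{array}\right).
\]
As Lemma~\ref{reflect} will show, the entries stay independent. At the end
the eigenvalue $t$ has split off, and the $\chi_\beta$ in the corner is the
component of the first column along its eigenvector. The remaining
$2\times2$ factor has diagonal parameters $3\beta,2\beta$, where the
original pattern in size two would have $\beta,0$. The surplus of $2\beta$
multiplies the density by $\prod_{i>1}(\lambda_i-t)^\beta$. This is the
source of the eigenvalue repulsion.

The proof is this computation with the Gaussian factors left out. Without
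them the measure is invariant under $T\mapsto T-tI$, and it serves both
ensembles at once.

\subsection{Tridiagonal Matrix Lemmas}

For real $s$, we write
\[
d_s r=r^{s-1}\,dr \quad\text{on } (0,\infty),
\]
so that the $\chi_s$ law ($s>0$) is
$2^{1-s/2}\,\Gamma(\frac s2)^{-1}e^{-r^2/2}\,d_sr$. An equality between
measures written in different variables means that the stated substitution
carries one to the other. All measures are positive, so we may integrate in
any order.

Let $T$ be symmetric tridiagonal, with real diagonal $(a_n,\dots,a_1)$ and
positive subdiagonal $(b_{n-1},\dots,b_1)$, both read from the top. Solving
the eigenvalue equation row by row shows that an eigenvector is determined
by its first entry, and also by its last. Hence neither entry is zero, and
the eigenvalues $\lambda_1<\dots<\lambda_n$ are simple. Let $q_i>0$ be the
first entry of the $i$th unit eigenvector; then $\|q\|=1$.

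We attach to $T$ one more number $b_n>0$ and put $v=b_nq$. Thus $v_i$ is
the length of the projection of $b_ne_1$ on the $i$th eigenspace. On the
set of pairs $(T,b_n)$ we place the measure
\[
\mu_n=\prod_{k=1}^n da_k\;d_{k\beta}b_k .
\]
We need two lemmas to find its image under $(T,b_n)\mapsto(\lambda,v)$.

\begin{lemma}\label{reflect}
For $x,y,z>0$, let $G$ be the plane reflection taking $(x,z)^\top$ to a
positive multiple of $e_1$, and write
\[
G\begin{pmatrix}y&x\\0&z\end{pmatrix}
=\begin{pmatrix}y'&x'\\z'&0\end{pmatrix}.
\]
Then $(x,y,z)\mapsto(x',y',z')$ is a bijection of $(0,\infty)^3$, and for
every $s$
\[
d_sx\;d_{s+\beta}y\;d_\beta z=d_{s+\beta}x'\;d_sy'\;d_\beta z'.
\]
\end{lemma}

\begin{proof}
Write $(x,z)=x'(\cos\theta,\sin\theta)$ with $0<\theta<\pi/2$. Then
$G=\left(\begin{smallmatrix}\cos\theta&\sin\theta\\
\sin\theta&-\cos\theta\end{smallmatrix}\right)$, so
$(y',z')=y(\cos\theta,\sin\theta)$. Thus $(x',y,\theta)$ parametrizes both
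triples, and by polar coordinates both measures equal
$(\cos\theta)^{s-1}(\sin\theta)^{\beta-1}\,d\theta\;
d_{s+\beta}x'\;d_{s+\beta}y$.
\end{proof}

Next let $B$ be lower bidiagonal, with diagonal $(x_n,\dots,x_1)$ and
subdiagonal $(y_{n-1},\dots,y_1)$, and put $y_n=b_n$. The $x_k$ and $y_k$
are positive unless we say otherwise. Part (i) below is the usual Cholesky
substitution, and part (ii) is its singular counterpart.

\begin{lemma}\label{chol}
{\rm(i)} The positive definite $T$ are parametrized bijectively by
$T=BB^\top$, and on this set
\[
\mu_n=2^n\det T\,\prod_{k=1}^n d_{(k-1)\beta}x_k\,
      \prod_{k=1}^n d_{k\beta}y_k .
\]
{\rm(ii)} For $n\ge2$, all $T$ are parametrized bijectively by
$T=tI+BB^\top$ with $t\in\R$ and $x_1=0$. Here $t=\lambda_1$, and with
$D=\prod_{i>1}(\lambda_i-\lambda_1)$,
\[
\mu_n=2^{n-1}D\,dt\,\prod_{k=2}^n d_{(k-1)\beta}x_k\,
      \prod_{k=1}^n d_{k\beta}y_k .
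\]
\end{lemma}

\begin{proof}
Entry by entry, $T=tI+BB^\top$ says
\[
a_n=t+x_n^2,\qquad b_k=x_{k+1}y_k,\qquad a_k=t+y_k^2+x_k^2
\qquad(k=n-1,\dots,1).
\]
Let $A$ be $T$ without its last row and column. Fix $t$, and set aside the
equation for $a_1$. The other equations determine
$x_n,y_{n-1},\dots,x_2,y_1$ one at a time, the $x_k^2$ being the Cholesky
pivots of $A-tI$. So they have a positive solution, necessarily unique,
exactly when $A-tI$ is positive definite, and then
$\det(A-tI)=x_n^2\cdots x_2^2$. The successive one-variable substitutions
give $da_k=2x_k\,dx_k$ and
$d_{k\beta}b_k=x_{k+1}^{k\beta}\,d_{k\beta}y_k$, whence
\begin{equation}\label{pivots}
\prod_{k=2}^n da_k\,\prod_{k=1}^n d_{k\beta}b_k
=2^{n-1}\det(A-tI)\,\prod_{k=2}^n d_{(k-1)\beta}x_k\,
 \prod_{k=1}^n d_{k\beta}y_k .
\end{equation}

For (i), take $t=0$. The last pivot of $T$ is $x_1^2=a_1-y_1^2$. Multiply
\eqref{pivots} by $da_1=2x_1^2\,d_0x_1$ and use $\det T=x_1^2\det A$.

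For (ii), fix every entry except $a_1$. On the interval $J$ of those $t$
for which $A-tI$ is positive definite, $g(t)=t+y_1^2$ is a smooth function
that does not involve $a_1$. The last pivot of $T-tI$ is $a_1-g(t)$, so
\begin{equation}\label{last}
\prod_{i=1}^n(\lambda_i-t)=\det(A-tI)\,\bigl(a_1-g(t)\bigr),\qquad t\in J.
\end{equation}
If $a_1=g(t)$, then $T-tI=BB^\top$ with $x_1=0$. This matrix is singular
and positive semidefinite, so $t=\lambda_1$. Conversely, $\lambda_1\in J$
for every $a_1$: the nonnegative quadratic form of $T-\lambda_1I$ vanishes
only on multiples of an eigenvector, and the last entry of that eigenvector
is not zero. Then \eqref{last} gives $a_1=g(\lambda_1)$. Thus $g$ is a
bijection from $J$ to $\R$, with inverse $a_1\mapsto\lambda_1$.

Differentiating \eqref{last} in $t$ at $t=\lambda_1$ gives
$D=\det(A-\lambda_1I)\,g'(\lambda_1)$. The substitution $a_1=g(t)$
therefore has
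\[
da_1=\frac{D\,dt}{\det(A-tI)} .
\]
Make this substitution in $\mu_n$, and then apply \eqref{pivots} for each
fixed $t$.
\end{proof}

\begin{theorem}\label{core}
The image of $\mu_n$ under $(T,b_n)\mapsto(\lambda,v)$ is
\[
\Delta(\lambda)^\beta\,d\lambda\,\prod_{i=1}^n d_\beta v_i
\qquad\text{on }\{\lambda_1<\dots<\lambda_n\}\times(0,\infty)^n .
\]
\end{theorem}

\begin{proof}
For $n=1$ we have $(\lambda_1,v_1)=(a_1,b_1)$, and there is nothing to
prove. Let $n\ge2$, and write $T=tI+BB^\top$ as in Lemma~\ref{chol}(ii).
Place $b_ne_1$ in front of the $n-1$ nonzero columns of $B$:
\[
C=\left(\begin{array}{c|cccc}
y_n&x_n&&&\\
&y_{n-1}&x_{n-1}&&\\
&&\ddots&\ddots&\\
&&&y_2&x_2\\
&&&&y_1
\end{array}\right).
\]
Put $z_1=y_1$, and do the following for $k=1,\dots,n-1$. The last row has a
single nonzero entry $z_k$, in the column of $x_{k+1}$. Apply the
reflection of Lemma~\ref{reflect} to the row containing $(y_{k+1},x_{k+1})$
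and the last row. The former now contains a pair $(y_k',x_k')$, and the
latter has a single nonzero entry $z_{k+1}$, one column further left. The
product $U$ of these reflections satisfies
\[
UC=\left(\begin{array}{c|c}y'_{n-1}e_1&B'\\ z_n&0\end{array}\right),
\]
where $B'$ is lower bidiagonal of size $n-1$, with diagonal
$(x'_{n-1},\dots,x'_1)$ and subdiagonal $(y'_{n-2},\dots,y'_1)$. With
$T'=B'B'^\top$ and $b'_{n-1}=y'_{n-1}$, it follows that
\[
U(T-tI)U^\top=\begin{pmatrix}T'&0\\0&0\end{pmatrix},\qquad
U(b_ne_1)=\begin{pmatrix}b'_{n-1}e_1\\ z_n\end{pmatrix}.
\]
So if $(\lambda',v')$ belongs to the pair $(T',b'_{n-1})$, then
\begin{equation}\label{split}
\lambda=(t,\;t+\lambda'_1,\;\dots,\;t+\lambda'_{n-1}),\qquad
v=(z_n,\;v'_1,\;\dots,\;v'_{n-1}).
\end{equation}
In particular $D=\det T'=\prod_k (x_k')^2$ and
$\Delta(\lambda)=D\,\Delta(\lambda')$.

Now we follow the measure of Lemma~\ref{chol}(ii) through these steps. By
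Lemma~\ref{reflect} with $s=k\beta$, step $k$ turns
$d_{k\beta}x_{k+1}\,d_{(k+1)\beta}y_{k+1}\,d_\beta z_k$ into
$d_{(k+1)\beta}x'_k\,d_{k\beta}y'_k\,d_\beta z_{k+1}$. Therefore
\begin{align*}
\mu_n&=dt\;d_\beta z_n\cdot 2^{n-1}\det T'\,
   \prod_{k=1}^{n-1}d_{(k+1)\beta}x'_k\;d_{k\beta}y'_k\\
&=dt\;d_\beta z_n\cdot(\det T')^\beta\,\mu_{n-1}
   \qquad\text{on }\{T'\text{ positive definite}\},
\end{align*}
where the second line uses
$d_{(k+1)\beta}x'_k=(x_k')^{2\beta}\,d_{(k-1)\beta}x'_k$ and
Lemma~\ref{chol}(i). By induction, the image of this measure in the
variables $(t,z_n,\lambda',v')$ is
\[
dt\;d_\beta z_n\cdot D^\beta\Delta(\lambda')^\beta\,d\lambda'\,
\prod_{i=1}^{n-1}d_\beta v'_i
\qquad\text{on }\{0<\lambda_1'<\dots<\lambda'_{n-1}\}.
\]
By \eqref{split}, this is the measure in the statement.
\end{proof}

\subsection{The Eigendistribution of the $\beta$-Hermite Ensemble}

It remains to put the Gaussian factors back.

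\begin{theorem}\label{main1}
Let $\beta>0$. The unordered eigenvalues of $H_\beta$ have density
\eqref{herm}. The vector $q$ is independent of the eigenvalues, and has the
law of $n$ independent $\chi_\beta$ variables divided by their Euclidean
norm.
\end{theorem}

\begin{proof}
Take $b_n\sim\chi_{n\beta}/\sqrt2$, independent of $H_\beta$. The law of
$(H_\beta,b_n)$ is
\[
(2\pi)^{-n/2}\prod_{k=1}^n\frac{2}{\Gamma(\frac{k\beta}2)}\;
e^{-\frac12\tr T^2-b_n^2}\;\mu_n .
\]
Since $\tr T^2=\sum\lambda_i^2$ and $b_n^2=\sum v_i^2$, Theorem~\ref{core}
shows that $(\lambda,v)$ has law
\[
\Bigl(n!\,c_H\,\Delta(\lambda)^\beta e^{-\frac12\sum\lambda_i^2}\,
d\lambda\Bigr)\;
\prod_{i=1}^n\frac{2\,e^{-v_i^2}\,d_\beta v_i}{\Gamma(\frac\beta2)} .
\]
So the $v_i$ are independent $\chi_\beta/\sqrt2$ variables, independent of
$\lambda$, and $q=v/\|v\|$. Listing the eigenvalues in uniformly random
order removes the factor $n!$.
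\end{proof}

\section{The $\beta$-Laguerre (Wishart) Ensembles}

\subsection{Motivation: The Parameter as a Power of the Determinant}

The $\chi$ parameters on the diagonal of $B_\beta$ are
\begin{equation}\label{excess}
2\alpha-(n-k)\beta=(k-1)\beta+2(\alpha-p+1),\qquad k=n,\dots,1 .
\end{equation}
They exceed those in Lemma~\ref{chol}(i) by an amount that does not depend
on $k$. Since $\prod x_k^2=\det T$, the parameter $\alpha$ contributes only
a power of the determinant. No further change of variables is needed.

\subsection{The Eigendistribution of the $\beta$-Laguerre Ensemble}

\begin{theorem}\label{main2}
Let $\beta>0$ and $\alpha>\frac\beta2(n-1)$. The unordered eigenvalues of
$L_\beta$ have density \eqref{lag}. The vector $q$ is independent of the
eigenvalues, and has the same law as in Theorem~\ref{main1}.
\end{theorem}

\begin{proof}
Take $b_n=y_n\sim\chi_{n\beta}$, independent of $B_\beta$. The parameters
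of the $2n$ variables $x_k,y_k$ add up to $2n\alpha+n\beta$, so the product
of their normalizing constants is
\[
K=\frac{2^{\,2n-n\alpha-n\beta/2}}
{\prod_{k=1}^n\Gamma(\frac{k\beta}2)\,\Gamma(\alpha-\frac\beta2(n-k))}.
\]
The sum of their squares is $\tr L_\beta+b_n^2$. By \eqref{excess} and
Lemma~\ref{chol}(i), the law of $(L_\beta,b_n)$ is therefore
\[
2^{-n}K\,(\det T)^{\alpha-p}\,e^{-\frac12(\tr T+b_n^2)}\;\mu_n
\qquad\text{on }\{T\text{ positive definite}\}.
\]
By Theorem~\ref{core}, $(\lambda,v)$ has law
\[
\Bigl(n!\,c_L\,\Delta(\lambda)^\beta
\prod_{i=1}^n\lambda_i^{\alpha-p}e^{-\lambda_i/2}\,d\lambda\Bigr)\;
\prod_{i=1}^n
\frac{2^{1-\beta/2}\,e^{-v_i^2/2}\,d_\beta v_i}{\Gamma(\frac\beta2)}
\qquad\text{on }\{\lambda_1>0\}.
\]
So the $v_i$ are independent $\chi_\beta$ variables, independent of
$\lambda$, and we conclude as in Theorem~\ref{main1}.
\end{proof}

\section{Applications and Open Problems}

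The consequences below are known results. We list them to show that nothing
is lost by avoiding the usual machinery.

\subsection{Applications}

\begin{enumerate}
\item \textit{The three classical lemmas.} Every step in the proof of
Theorem~\ref{core} is a bijection, so by induction
$(T,b_n)\mapsto(\lambda,v)$ is a bijection. This is fact (a) of
Section~1.2. Passing from $\beta=1$ to $\beta=2$ multiplies $\mu_n$ by
$\prod b_k^k$, and multiplies its image by $\Delta(\lambda)\prod v_i$.
These two continuous functions of $(T,b_n)$ must therefore agree. Dividing
the $\beta=1$ measures by them, we obtain
\[
\prod_{k=1}^{n}b_k^k=\Delta(\lambda)\prod_{i=1}^n v_i,
\qquad
\prod_{k=1}^n da_k\,\frac{db_k}{b_k}
=\prod_{i=1}^n d\lambda_i\,\frac{dv_i}{v_i}.
\]
With $v=b_nq$, these are (b) and (c).

\item \textit{Selberg-type integrals.} We never assumed that \eqref{herm}
and \eqref{lag} have total mass one. As in \cite{DE}, the two theorems thus
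evaluate the Hermite and Laguerre forms of Selberg's integral.

\item \textit{General potentials.} Suppose that $T$ has a probability
density proportional to $e^{-\tr V(T)}\prod_{k<n}b_k^{k\beta-1}$. The proof
of Theorem~\ref{main1}, with $\tr V(T)$ in place of $\frac12\tr T^2$, gives
an eigenvalue density proportional to
$|\Delta(\lambda)|^\beta e^{-\sum V(\lambda_i)}$, and the same independent
$q$. This is the model of Krishnapur, Rider and Vir\'ag \cite{KRV}.
\end{enumerate}

\subsection{Open Problems}

\begin{enumerate}
\item \textit{Circular ensembles.} The unitary models of Killip and Nenciu
\cite{KN} have no smallest eigenvalue. Can one rotate a chosen eigenvalue
to $1$ and remove it by steps as simple as Lemma~\ref{reflect}?

\item \textit{Block models.} Rider and Valk\'o \cite{RV} have found
explicit eigenvalue densities for some random block tridiagonal matrices.
It would be interesting to know whether deflation explains these cases, or
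yields others.
\end{enumerate}

\end{document}
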